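\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\bCP{\mathbb{CP}}
\def\So{\Sigma^\circ}
\def\eps{\varepsilon}

\title[Lagrangian mean curvature flow through singularities]{Lagrangian mean curvature flow through singularities\\ in complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an embedded monotone Lagrangian torus in $\bCP^2$ with any circle symmetry has a unique invariant mean curvature flow through singularities. The flow is singular at finitely many times and converges smoothly to a minimal Clifford torus. No reflection symmetry is assumed and no surgery is made: each neck that pinches reopens by itself. We prove the same for tori in $\bCP^n$ invariant under an $(n-1)$-torus, with a sharp bound on the number of singular times and with one exception. For an explicit family of symmetry groups, first occurring in $\bCP^3$, the limit can be a singular minimal Lagrangian, and we show that this does happen.
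\end{abstract}

\maketitle

\section{Introduction}

Evans \cite{Ev} proved a statement of Thomas--Yau type (\cite{TY}, \cite{Jo}) for monotone Lagrangian tori in $\bCP^2$ which are invariant under a particular circle and a reflection: after finitely many surgeries, mean curvature flow takes such a torus to a minimal Clifford torus. Each surgery replaces a neck shortly before it pinches, and is followed by a global rescaling which restores monotonicity. In this paper we remove the reflection, the surgery, and the restrictions on the circle and on the dimension.

\begin{defn}\label{def-flow}
Let $\bT$ be a group of isometries of $\bCP^n$. A \emph{$\bT$-invariant flow through singularities} is a family $(L_t)_{t\ge0}$ of compact $\bT$-invariant sets, continuous in Hausdorff distance, which outside a locally finite set of times is a smooth mean curvature flow of embedded Lagrangian tori. The times at which it is not such a flow are its \emph{singular times}.
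\end{defn}

Every $(n-1)$-torus of isometries of $\bCP^n$ is conjugate to one of the form
\[\bT_a=\Big\{[t_0:\dots:t_n] : |t_i|=1,\ \prod t_i^{a_i}=1\Big\},\qquad a\in\bZ^{n+1}\text{ primitive},\quad \sum a_i=0.\]
Put $\deg a=\sum_{a_i>0}a_i$. We call $a$ \emph{exceptional} if $\deg a\ge2$ and all $a_i\in\{0,\pm1\}$. This requires $n\ge3$.

\begin{thm}[Main theorem]\label{thm-main}
Let $n\ge2$, and let $L_0\subset\bCP^n$ be an embedded monotone Lagrangian torus invariant under $\bT_a$. There is exactly one $\bT_a$-invariant flow through singularities starting at $L_0$, and it has finitely many singular times. Unless $a$ is exceptional, it converges smoothly to a minimal Clifford torus as $t\to\infty$.

In particular, this conclusion holds for every embedded monotone Lagrangian torus in $\bCP^2$ with an infinite group of symmetries.
\end{thm}

The tori remain monotone, and the flow is a Brakke flow with no loss of mass. The number of singular times can be bounded from the initial torus. Let $R$ be a diagonal unitary map with entries satisfying $\prod t_i^{a_i}=-1$.

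\begin{thm}\label{thm-count}
Singular times occur only if $\deg a\ge2$ and either $\max a_i=1$ or $\min a_i=-1$. Suppose $a$ has this form. If $L_0\cap RL_0$ consists of $N<\infty$ orbits, there are at most $N/2-1$ singular times. For every $j\ge0$ there is an $L_0$ with $N=2j+2$ and exactly $j$ singular times.
\end{thm}

The exception in the main theorem is real, so its conclusion fails in every dimension $n\ge3$.

\begin{thm}\label{thm-exc}
If $a$ is exceptional, the flow converges either smoothly to a minimal Clifford torus, or to a minimal Lagrangian with conical singularities along two orbits. Both cases occur. In particular, for every $n\ge3$ there is a smooth mean curvature flow of embedded monotone Lagrangian tori in $\bCP^n$ which exists for all time and has unbounded second fundamental form.
\end{thm}

Thus the absence of infinite-time singularities stated in \cite[Proposition 2.1]{Ev} cannot hold in the generality given there. We do not use it. Infinite-time singularities in Calabi--Yau manifolds were constructed in \cite{STW} and \cite{LT}.

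Besides \cite{Ev}, the closest earlier result is that of Fujihara--Kajigaya--Wood \cite{FKW}. They prove smooth long-time existence and convergence for cohomogeneity-one flows in positive K\"ahler--Einstein manifolds, provided that $0$ is a regular value of the canonical moment map. For $\bT_a$ this means that the largest and smallest entries of $a$ each occur once, and then there are no singularities. In $\bCP^2$ their theorem covers every circle except the one used by Evans, $a=(1,1,-2)$, and the limit is a Clifford torus by \cite{LMY}. Our contribution concerns the singular levels.

The first singularity of an almost-calibrated cohomogeneity-one flow has been described by Wood \cite{Wo}, Madnick--Wood \cite{MW} and Lambert--Wood \cite{LW}, building on Neves \cite{Ne}. Lotay--Oliveira \cite{LO} and Lotay--Schulze--Sz\'ekelyhidi \cite{LSS} continue flows of surfaces past neck pinches, leaving the two sheets unjoined. Convergence after a neck has been opened again is raised as a problem by Sz\'ekelyhidi \cite{Sz} in the Calabi--Yau setting. Our flow is a different continuation, in which the neck reopens at once. The uniqueness we prove is within Definition \ref{def-flow}, not among all Brakke flows. We prove nothing about tori without symmetry, for which the conjecture in $\bCP^2$ remains open.

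Here is a guide to the proof. Section \ref{sec-prelim} collects facts about curve flows. In Section \ref{sec-equiv} we reduce the problem to the flow $V=k/K$ on a convex surface of revolution. Singularities occur when the curve reaches a pole, where $K$ is infinite.

The main idea of Section \ref{sec-flow} is to compare the curve with its own rotations. Counting intersections with a small rotation shows that a singularity has multiplicity one, and that the curve is $C^1$ at the singular time. Comparison with the rotation through $\pi$ shows that the curve leaves the pole immediately, and that two intersection points are lost at each singular time. This count replaces Evans' count of intersections with a fixed cone, which needs the reflection symmetry. The use of Sturm's theorem to bound the number of singular times goes back to \cite{An2} and \cite{AAG}.

\section{Preliminaries}\label{sec-prelim}

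\subsection{Monotone Lagrangians}

We give $\bCP^n$ the Fubini--Study metric with Einstein constant $\kappa=2(n+1)$. A Lagrangian $L$ is \emph{monotone} if $\kappa\int_D\omega$ is $\pi$ times the Maslov index of $D$ for every disc $D$ with boundary on $L$. By the Cieliebak--Goldstein formula \cite{CG}, this holds if and only if the mean curvature form $\omega(\cdot,H)|_L$ is exact. A \emph{minimal Clifford torus} is an isometric copy of $\{|z_0|=\dots=|z_n|\}$.

\subsection{Intersections of evolving curves}

On an oriented surface with a metric $g$ and a positive function $K$, consider curves moving with normal velocity
\begin{equation}\label{flow}V=k/K,\end{equation}
where $k$ is the geodesic curvature. We write $\ell$ for arclength. Geodesics are static solutions, and embeddedness is preserved. We use standard interior estimates and the following facts, the first two of which we call \emph{Sturm's theorem} \cite{An1,An2}.
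\begin{enumerate}
\item A nonzero solution of a linear parabolic equation with smooth coefficients on the circle has finitely many zeros at each positive time. Their number does not increase, and it drops at every time at which there is a multiple zero.
\item Suppose two embedded solutions of \eqref{flow} initially have finitely many intersections in a region, never meet on its boundary, and never meet at an endpoint of either curve. Then the number of intersections in the region does not increase, and it drops at every tangency.
\item If $g$ and $K$ are real analytic, a smooth solution is an analytic curve at every time after the initial one, up to and including the final time \cite{Fr}.
\end{enumerate}

\subsection{Almost static flows}

\begin{lem}\label{lem-sheet}
Let $g_i$ and $K_i$ converge locally smoothly on a surface $U$ to a metric and a positive function. Let $\gamma^i_t$, $t\in(\alpha,\beta)$, be properly embedded solutions of the corresponding flows. Suppose that on compact subsets of $U\times(\alpha,\beta)$ their lengths are uniformly bounded and $\iint k^2\,d\ell\,dt\to0$.

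Then a subsequence converges smoothly on compact subsets, as a union of graphs, to a static, locally finite union $\Gamma$ of disjoint geodesics with multiplicities. If $\beta<\infty$, the convergence is smooth up to time $\beta$ near every point of multiplicity at most one.
\end{lem}

\begin{proof}
For compactly supported $\chi$, the derivative of $\int\chi\,d\ell$ is bounded by $C\int_{\operatorname{supp}\chi}(k^2+|k|)\,d\ell$. So along a subsequence the length measures converge to a limit independent of $t$. Along a further subsequence, $\int k^2\,d\ell\to0$ locally for almost every $t$. Call such times good. At a good time the curves converge locally in $C^1$ to geodesics, which cannot cross because the curves are embedded. This defines $\Gamma$. Using small shrinking circles as barriers, started at good times, we see that $\gamma^i_t$ locally lies in any given neighbourhood of $\Gamma$, uniformly in $t$ away from $\alpha$.

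Fix $\eta>0$ and a point of $\Gamma$ of multiplicity $j$. Consider $g_i$-geodesic segments of a fixed small length, centred very near this point and making an angle at least $\eta$ with $\Gamma$. For large $i$ their endpoints are never on the curve, and at two given good times they meet it exactly $j$ times. By Sturm's theorem there is no tangency in between. So the curves are graphs of small slope, and interior estimates give smooth convergence. If $j=1$, the number of intersections after a good time is at most one, and for reasons of parity it cannot drop to zero. There is then no tangency up to time $\beta$.
\end{proof}

\section{Equivariant Lagrangians in \texorpdfstring{$\bCP^n$}{CPn}}\label{sec-equiv}

\subsection{The quotient surface}

Write $\bT=\bT_a$, take homogeneous coordinates with $|z|=1$, and put
\[Z=\{[z]:(n+1)|z_i|^2=1+sa_i\text{ for all $i$, for some }s\},\qquad \phi=\arg\prod z_i^{a_i}.\]
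Then $\Sigma=Z/\bT$ is a sphere with coordinates $(s,\phi)$ and two poles, at $s=-1/\max a_i$ and $s=1/|\min a_i|$. Let $\So$ be the complement of the poles. The rotations $R_\alpha:\phi\mapsto\phi+\alpha$ are induced by isometries of $\bCP^n$, and $R=R_\pi$. Define positive functions of $s$ by
\[f^2=\prod(1+sa_i),\qquad \frac2b=\sum\frac{a_i^2}{1+sa_i}.\]
Since $\sum a_i=0$, we have $f_s/f=-s/b$. We give $\So$ the metric
\[g=f^2\Big(\frac{ds^2}{b^2}+d\phi^2\Big)=d\rho^2+f^2d\phi^2 .\]
Then $f_\rho=-s$, and the Gauss curvature $K$ satisfies
\[K=b/f^2,\qquad \sigma:=K\,dA=ds\wedge d\phi .\]
From now on $K$ in \eqref{flow} is this function, and \emph{area} means $\sigma$-area.

Replacing $a$ by $-a$ exchanges the poles, so we make local computations at the pole with $s<0$. Its \emph{order} is $q=\max a_i$. Let $m$ be the number of entries of $a$ equal to $q$, and put $r=s+1/q$ and $B_\delta=\{r\le\delta\}$. Near the pole
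\begin{equation}\label{asym}f^2=Cr^m(1+O(r)),\qquad b=\frac{2r}{mq}+O(r^2),\end{equation}
so $g$ has cone angle $2\pi/q$. If $q=1$ then $m=\deg a$. When $\deg a\ge2$, the vector $a$ is exceptional exactly when both poles have order one.

\subsection{Mean curvature of equivariant Lagrangians}

For $n=2$ and $a=(1,1,-2)$, the following reduction is equivalent to the one in \cite{Ev}. The metric $g$ is that of Hsiang--Lawson \cite{HL}.

\begin{prop}\label{prop-red}
Suppose $\deg a\ge2$. The embedded invariant Lagrangian tori in $Z$ are the preimages of the smooth embedded closed curves $\gamma\subset\So$. An invariant Lagrangian torus is monotone if and only if it lies in $Z$ and $\oint_\gamma k\,d\ell=0$. Mean curvature flow preserves $Z$, and after time is multiplied by $\kappa$ it becomes \eqref{flow}. If $\deg a=1$, the same holds with $\So$ replaced by $\Sigma$, which is then the unit sphere.
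\end{prop}

\begin{proof}
Let $L$ be an invariant Lagrangian torus. The action on $L$ is effective, because a holomorphic isometry fixing $L$ is the identity. If $L/\bT$ were an interval, $H_1(L;\bR)$ would be generated by one orbit and have dimension at most $n-1$. So $L/\bT$ is a circle and the action on $L$ is free. When $\deg a\ge2$, points over the poles have nontrivial stabilisers, so $L$ avoids them.

The components of the moment map are $\mu_\xi=\frac12\sum\xi_i|z_i|^2$ with $\sum\xi_i=\sum a_i\xi_i=0$. Their common zero set is $Z$, and they are constant on $L$. The function $\mu_\xi$ has $J$-invariant Hessian and Laplacian $-2\kappa\mu_\xi$. Hence $0=\Delta_L\mu_\xi=-\kappa\mu_\xi+\langle H,\nabla\mu_\xi\rangle$. So the mean curvature form has zero periods on the orbits exactly when $L\subset Z$, and under the flow $\mu_\xi|_L$ is multiplied by $e^{\kappa t}$.

On $Z$ we have $\omega=\frac12\sum d|z_i|^2\wedge d\arg z_i=\sigma/\kappa$. The quotient metric is
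\[\frac14\sum\frac{(d|z_i|^2)^2}{|z_i|^2}+\Big(\sum\frac{a_i^2}{|z_i|^2}\Big)^{-1}d\phi^2=\frac1\kappa\Big(\frac{ds^2}b+b\,d\phi^2\Big)=\frac K\kappa\,g.\]
Orbits of the full diagonal torus have volume proportional to $f$, so $\bT$-orbits have volume proportional to $f/\sqrt b=K^{-1/2}$. Thus, with the same constant of proportionality, the volume of $L$ is the $g$-length of $\gamma$ and the squared $L^2$ norm of a normal velocity is $\int\kappa^{-1}KV^2d\ell$. The gradient flow is therefore $V=\kappa k/K$, and the mean curvature form is the pullback of $\pm k\,d\ell$. Finally, if $\deg a=1$ then $\bT$ acts freely on $Z$ and $f^2=b=1-s^2$.
\end{proof}

If $\deg a=1$, we have curve shortening flow of a curve bisecting the round sphere. This exists for all time and converges to a great circle \cite{Gr,Ga}. Every great circle gives a minimal Clifford torus, because $U(2)$ acts on $Z$ and induces all rotations of $\Sigma$. Uniqueness follows from the argument for Proposition \ref{prop-restart}(2) below, with no poles removed. \emph{We assume $\deg a\ge2$ from now on.}

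\subsection{Evolution equations}

Let $\gamma$ bound a disc $D$. By Gauss--Bonnet, $\oint k\,d\ell$ equals
\[I(\gamma):=2\pi-\sigma(D)-\sum_{\text{poles in }D}2\pi(1-1/q).\]
This expression also makes sense for curves through poles of order one. Call $\gamma$ \emph{monotone} if $I(\gamma)=0$. Under the flow, area is swept out with density $KV=k$. Hence $\frac d{dt}\sigma(D)=-I$ and
\begin{equation}\label{area}I(\gamma_t)=e^tI(\gamma_0).\end{equation}
In particular, the two sides of a monotone curve have constant positive areas.

Let $\psi$ be the angle from $\partial_s$ to the tangent of $\gamma$, and put $\Delta=\partial_\ell(K^{-1}\partial_\ell)$. Liouville's formula is
\begin{equation}\label{liou}k\,d\ell=d\psi-s\,d\phi .\end{equation}
On a monotone curve we write $k\,d\ell=d\theta$. With a suitable choice of the additive constant in $\theta$,
\begin{equation}\label{evol}(\partial_t-\Delta)\theta=\theta,\qquad(\partial_t-\Delta)s=s,\qquad \phi_t=K^{-1}\big(\phi_{\ell\ell}+2(\log f)_\ell\,\phi_\ell\big).\end{equation}
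The first equation follows from $\partial_t(k\,d\ell)=(V_{\ell\ell}+KV)d\ell$. The second follows from $\Delta s=(f\cos\psi)_\ell$, $s_t=-fk\sin\psi$ and \eqref{liou}. The third comes from the Hessian of $\phi$. In particular $\vartheta=e^{-t}\theta$ solves the heat equation, and parallels move by $s_t=s$.

\begin{lem}\label{lem-bounds}
For a smooth monotone flow in $\So$ on $[0,T)$, with $T\le\infty$, and any $t_0>0$, both $\oint|d\phi|$ and the oscillation of $\theta$ are bounded on $[t_0,T)$.
\end{lem}

\begin{proof}
Meridians are geodesics, and $\oint|d\phi|=\int_0^{2\pi}\#(\gamma\cap\{\phi=\alpha\})\,d\alpha$. So this quantity does not increase. By \eqref{evol} and Sturm's theorem, the number of zeros of $\phi_\ell$ is bounded. These are the points where $\psi\in\pi\bZ$, so the oscillation of $\psi$ is bounded. Now use \eqref{liou}.
\end{proof}

\subsection{Minimal equivariant Lagrangians}

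The equator $s=0$ is a geodesic, and its preimage is a minimal Clifford torus.

\begin{lem}\label{lem-geo}
The only properly embedded geodesics in $\So$ are the equator and the meridians.
\end{lem}

\begin{proof}
By Clairaut's relation, any other geodesic has $\phi$ strictly monotone and oscillates between the two parallels $f=c$, for some $c\in(0,1)$. If it is properly embedded, it is a closed graph over the equator, so one oscillation changes $\phi$ by at most $2\pi$. Bernoulli's inequality gives $f^2\le(1-s^2)^{\deg a}$, so $|s|<\sqrt{1-f^2}$ for $s\ne0$ in $\So$. Since $|d\rho|=|df|/|s|$, each quarter of an oscillation changes $\phi$ by
\[\int_c^1\frac{c\,df}{|s|f\sqrt{f^2-c^2}}>\int_c^1\frac{c\,df}{f\sqrt{1-f^2}\sqrt{f^2-c^2}}=\frac\pi2 .\]
This is a contradiction.
\end{proof}

\subsection{Poles of order one}\label{sec-smooth}

At a pole of order one we use the chart $x+iy=fe^{i\phi}$, in which
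\[g=(1-r)^{-2}df^2+f^2d\phi^2 .\]
Smoothness and $C^1$ convergence of curves at the pole refer to this chart. The Euclidean direction of a curve differs from $\psi+\phi$ by $O(r)$, and by \eqref{liou}
\begin{equation}\label{dir}d(\psi+\phi)=k\,d\ell+r\,d\phi .\end{equation}

Regard $r$ as a function of $f$. Replace it by a smooth function $r_\eps$, with positive derivative for $f>0$, which equals $r$ for $f\ge\eps$ and is a multiple of $f^2$ near $0$. Doing this at each pole of order one gives a rotation-invariant metric $g_\eps$ which is smooth there. Its curvature $K_\eps$ is positive, and $\sigma_\eps=K_\eps dA=dr_\eps\wedge d\phi$. The \emph{$g_\eps$-flow} is $V=k/K_\eps$. It satisfies \eqref{area} with $\sigma_\eps$ in place of $\sigma$.

Short $g_\eps$-geodesics near such a pole are almost straight, uniformly in $\eps$. Indeed, meridians are straight. On any other geodesic in $\{r_\eps\le\delta\}$, the angle $\phi$ is monotone, $\psi$ stays in an interval of length $\pi$, and $d\psi=-(1-r_\eps)d\phi$. So $\psi+\phi$ varies by at most $\pi\delta/(1-\delta)$.

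\section{Lagrangian mean curvature flow of equivariant tori}\label{sec-flow}

\subsection{A Thomas--Yau-type theorem}

We first state our results in terms of curves. Call an embedded closed $C^1$ curve \emph{admissible} if it is smooth in $\So$ and every pole on it has order one. When both poles have order one, let $C_\alpha$ be the closure of $\{\phi\in\alpha+\pi\bZ\}$.

\begin{thm}\label{thm-curves}
Let $\gamma_0\subset\So$ be a smooth embedded monotone curve. It extends to a $C^1$-continuous family $(\gamma_t)_{t\ge0}$ of admissible monotone curves which solve \eqref{flow} smoothly in $\So$ and meet the poles at only finitely many times. Moreover:
\begin{enumerate}
\item The number of these times is at most $\frac12\#(\gamma_0\cap R\gamma_0)-1$.
\item It is the only Hausdorff-continuous family starting at $\gamma_0$ which, outside a locally finite set of times, is a smooth flow of embedded closed curves in $\So$.
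\item As $t\to\infty$, either $\gamma_t$ converges smoothly to the equator, or $a$ is exceptional and $\gamma_t$ converges to some $C_\alpha$, in $C^1$ and smoothly in $\So$.
\end{enumerate}
\end{thm}

The preimage of an admissible curve through a pole is singular along one orbit. There its tangent cone is the product of $\bR^{n-m}$ with the pair of Harvey--Lawson cones
\[\{|\zeta_1|=\dots=|\zeta_m|,\ \zeta_1\cdots\zeta_m\in e^{i\alpha}\bR\}\subset\mathbb C^m,\]
with multiplicity one. For $n=2$ the preimage is an immersed sphere with one transverse double point. If the curve crosses the pole, the torus changes from Clifford to Chekanov type, or back.

\subsection{Singularities for equivariant tori}

In this subsection and the next, $\gamma_t$ is a smooth embedded monotone flow in $\So$ on $[0,T)$. We begin with a version of Huisken's monotonicity formula \cite{Hu}. The use of the Lagrangian angle as a weight follows Neves \cite{Ne}.

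Let $T<\infty$, $x_0\in\Sigma$ and $\lambda_i\to\infty$. Put $d=1$ if $x_0\in\So$, and $d=m$ if $x_0$ is a pole. The \emph{rescaled flows} are $\gamma^i_t=\gamma_{T+t/\lambda_i}$, with $g_i=\lambda_i^dg$ and $K_i=\lambda_i^{1-d}K$. If $x_0\in\So$, these data converge to a plane with constant $K$. At a pole, by \eqref{asym}, they converge in the coordinates $(\lambda_ir,\phi)$ to a punctured flat cone with a smooth positive $K$.

\begin{lem}\label{lem-blow}
A subsequence of the rescaled flows converges for $t<0$, as in Lemma \ref{lem-sheet}, to finitely many rays from the origin, with multiplicities. If $x_0\in\So$, the limit is empty or is one line.
\end{lem}

\begin{proof}
In this proof norms and gradients refer to $\hat g=Kg$, and $H$ is the velocity vector, so $|H|^2=k^2/K$. For a function $u$ on the surface, put $E=-(\partial_t-\Delta)u$. If $e$ is the $\hat g$-unit tangent, then
\[E=\nabla^2u(e,e)-\tfrac12\langle\nabla\log K,\nabla u\rangle .\]
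If $x_0\in\So$, take $u=\frac12\operatorname{dist}(x_0,\cdot)^2$ near $x_0$, positive elsewhere, and constant outside a small disc. At a pole take $u=mqr$. In both cases $E$ and $|\nabla u|$ are bounded. By \eqref{asym} and \eqref{evol} in the second case,
\[E=d+O(\sqrt u),\qquad|\nabla u|^2=2u+O(u^2).\]
Put $\tau=T-t$ and $G=\tau^{-d/2}e^{-u/2\tau}$. For a function $W$ on the curve, direct differentiation gives
\[\frac d{dt}\int WG\,d\ell=\int\Big[(\partial_t-\Delta)W-W\Big|H+\frac{\nabla^\perp u}{2\tau}\Big|^2+W\Big(\frac{d-E}{2\tau}+\frac{|\nabla u|^2-2u}{4\tau^2}\Big)\Big]G\,d\ell .\]
Separating the regions $u\le\tau^{3/4}$ and $u\ge\tau^{3/4}$, we find that the last error term contributes at most $C\sup|W|\,(\tau^{-5/8}\int G\,d\ell+1)$.

Take $W=1$. Then $\int G\,d\ell$ is bounded and $\iint|H+\nabla^\perp u/2\tau|^2G<\infty$. Next take the bounded function $W=\vartheta^2$, for which $(\partial_t-\Delta)W=-2e^{-2t}|H|^2$. Altogether we obtain
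\[\int_0^T\!\!\int\big(|H|^2+\tau^{-2}|\nabla^\perp u|^2\big)G\,d\ell\,dt<\infty .\]
These quantities are invariant under rescaling. So Lemma \ref{lem-sheet} applies, and the limit is radial. Disjoint lines cannot both pass through the origin.
\end{proof}

\begin{prop}\label{prop-reg}
If $T<\infty$, then on compact subsets of $\So$ the curves $\gamma_t$ converge smoothly, as $t\to T$, to an embedded curve $\gamma_T$.
\end{prop}

\begin{proof}
Let $x_0\in\So$. If some blow-up at $x_0$ has multiplicity at most one, the claim near $x_0$ follows from Lemma \ref{lem-sheet}. Suppose they all have multiplicity at least two. Work in normal coordinates for $\hat g$. Let $d(\tau)>0$ be the least distance between two components of the part of $\gamma_{T-\tau}$ in the disc of radius $21\sqrt\tau$ about $x_0$. Then $d(\tau)=o(\sqrt\tau)$.

We claim that $d(\tau/4)\ge0.6\,d(\tau)$ for small $\tau$. If not, blow up along a sequence for which this fails. The sheets become graphs over $[-22,22]\times[-1,-\frac14]$ which converge smoothly to zero. The positive difference $w$ of two of them solves $w_t=a_1w_{xx}+a_2w_x+a_3w$, where $a_1\to1$ and $a_2,a_3\to0$. If $\bar d$ is the rescaled value of $d(\tau)$, then
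\[\bar d\,\Big(1-\frac{x^2}{400}-\frac{t+1}{100}\Big)\]
is a lower barrier for $w$ on $|x|\le20$. So $w\ge0.69\,\bar d$ for $|x|\le11$ at $t=-\frac14$, which proves the claim. Iteration gives $d(4^{-j}\tau)\ge0.6^jd(\tau)$, contradicting $d(\tau)=o(\sqrt\tau)$.
\end{proof}

We treat necks at finite and infinite time together. Let $\gamma^i_t$ be either rescaled flows at a pole, or translated flows $\gamma_{t_i+t}$ with $t_i\to T=\infty$ and $\lambda_i=1$. Suppose they converge, as in Lemma \ref{lem-sheet}, to finitely many meridians. Put $r_0=2$ in the first case, and take $r_0$ small in the second.

Fix a compact time interval. For large $i$, the components of $\gamma^i_t\cap\{\lambda_ir\le r_0\}$ are arcs which meet the boundary circle transversally. None is closed, since both sides of the curve have fixed area. We call them \emph{necks}.

\begin{lem}\label{lem-neck}
If there is a neck, then $q\le2$, and the absolute change of $\phi$ along each neck tends to $q\pi$. If $q=1$, the oscillation of $\theta$ and of the Euclidean direction along each neck tends to zero, at each time after the initial one.
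\end{lem}

\begin{proof}
Pass to a subsequence, and let $[\phi]$ and $[\psi]$ be the limits of the changes of $\phi$ and $\psi$ along a neck. They are finite by Lemma \ref{lem-bounds} and do not depend on $t$. Since one end points towards the pole and the other away from it, $[\psi]$ is an odd multiple of $\pi$.

Outside $\{\lambda_ir\le\eps\}$ the variation of $\phi$ tends to zero, and inside it is bounded. With \eqref{liou} this gives, uniformly in $t$,
\[\int(\lambda_ir-r_0)\,d\phi\to-r_0[\phi],\qquad\int k\,d\ell\to[\psi]+[\phi]/q .\]
The form in the first integral vanishes on the boundary circle and has differential $\lambda_i\sigma$. So, up to sign, the second integral is the time derivative of the first. Hence $[\phi]=-q[\psi]$. An embedded arc in a punctured disc with its ends on the boundary changes $\phi$ by less than $2\pi$. Thus $q\le2$ and $|[\phi]|=q\pi$.

Let $q=1$, and let $t_0$ be the initial time. Normalise $\theta$ to vanish at one end of the neck at time $t_0$, and put $\vartheta=e^{-(t-t_0)/\lambda_i}\theta$. Then $|\vartheta|\le M$ for some $M$. Since $\int k\,d\ell\to0$, we also have $\vartheta\to0$ uniformly outside $\{\lambda_ir<\eps\}$, for every $\eps>0$. Inside this disc, $(\partial_t-\Delta)(\lambda_ir)=s\le-\frac12$. So
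\[o(1)+Me^{-(t-t_0)/4\eps}\,(2-\lambda_ir/\eps)\]
is an upper barrier for $\pm\vartheta$. Letting $i\to\infty$ and then $\eps\to0$ proves the claim about $\theta$. The claim about the direction follows from \eqref{dir}.
\end{proof}

\begin{prop}\label{prop-pole}
Suppose $T<\infty$, and the curves $\gamma_t$ accumulate at a pole $p$ as $t\to T$. Then $p$ has order one, the curve near $p$ is a single arc for $t$ close to $T$, and this arc converges in $C^1$ to an arc through $p$.
\end{prop}

\begin{proof}
\emph{Critical points of $r$.} The curve is not a parallel, since the only monotone parallel is static. By \eqref{evol} and Sturm's theorem, on some interval $[t_0,T)$ the critical points of $r$ are nondegenerate and constant in number. Their values satisfy $r_t\ge s$ at minima and $r_t\le s$ at maxima, so they converge as $t\to T$.

Choose a small regular value $\delta$ of $r$ on $\gamma_T$ such that none of these limits lies in $(0,\delta]$. After increasing $t_0$, the critical points in $B_\delta$ are those which tend to $p$, and the curve is transverse to $\partial B_\delta$ on $[t_0,T]$. Integrating the inequalities above, we find that in $B_\delta$
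\[r\le T-t\ \text{ at minima},\qquad r\ge(T-t)/2q\ \text{ at maxima}.\]

Take any blow-up at $p$, and let $j$ be the number of necks at time $-1$. Comparison with shrinking parallels shows that $j\ge1$. For large $i$ there are no critical points in a given annulus $\{\eps\le\lambda_ir\le2\}$. So the necks contain all the minima in $B_\delta$ and none of the maxima, and there are exactly $j$ minima. Each component of $\gamma_t\cap B_\delta$ has one more minimum than it has maxima. Hence $B_\delta$ contains at most $2j-1$ critical points.

\emph{Multiplicity one.} For small $\alpha>0$, the curves $\gamma_t$ and $R_\alpha\gamma_t$ do not meet on $\partial B_\delta$ during $[t_0,T)$. At time $t_0$ they have one intersection in $B_\delta$ near each critical point, and no others there. So they have at most $2j-1$ intersections in $B_\delta$ at all later times.

Choose $\alpha$ so that $R_\alpha$ takes no limiting ray to a limiting ray. Lift the necks to the universal cover of the punctured disc. By Lemma \ref{lem-neck}, the ends of each lifted neck are $q\pi+o(1)$ apart. Given a lifted neck of $\gamma^i_{-1}$ and a neck of $R_\alpha\gamma^i_{-1}$, exactly $q$ lifts of the second have ends interlaced with those of the first. Each such lift meets the first neck, and the resulting points are distinct because the curves are embedded. Therefore
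\[qj^2\le2j-1,\]
and so $q=j=1$. Thus $\gamma_t\cap B_\delta$ is one arc, and every blow-up consists of two opposite rays of multiplicity one.

\emph{Convergence.} Given $\eta>0$, take $i$ large. By Lemma \ref{lem-neck}, $\vartheta$ is within $\eta$ of a constant on the neck at time $-1$. By the last assertion of Lemma \ref{lem-sheet}, near its ends the neck stays smoothly close to the two static rays up to time $0$. The maximum principle then keeps $\vartheta$ within $2\eta$ of that constant on the whole neck up to time $0$. By \eqref{dir} and Lemma \ref{lem-bounds}, the direction of $\gamma_t\cap B_{2/\lambda_i}$ is within $C\eta$ of a fixed direction for all $t\in[T-1/\lambda_i,T)$. Together with Proposition \ref{prop-reg}, this gives $C^1$ convergence.
\end{proof}

Thus, if $T<\infty$, the curves converge in $C^1$ to an admissible monotone curve $\gamma_T$. If $\gamma_T$ contains no pole, the flow continues smoothly.

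\subsection{Intersections with the rotated curve}

Put $N(t)=\#(\gamma_t\cap R\gamma_t)$. By analyticity, for $t>0$ either $N(t)$ is finite or $\gamma_t=R\gamma_t$, and the latter property persists.

A finite $N(t)$ is even, since $R$ acts freely on $\So$. It is also nonzero. To see this, let $D$ be a side of $\gamma_t$ containing at most one pole. The discs $D$ and $RD$ have equal area, so they are not strictly nested. If they contain a pole they overlap. Otherwise each has area $2\pi$, which is at least half of the total, so again their closures meet. Their complements share a pole. Hence their boundaries meet, and $N(t)\ge2$.

\begin{prop}\label{prop-int}
Suppose $T<\infty$ and $\gamma_T$ contains a pole $p$. Then $N(t)$ is finite for $t\in(0,T)$, and $\gamma_T\cap R\gamma_T$ is finite. Every neighbourhood of $p$ contains at least two points of $\gamma_t\cap R\gamma_t$ for all $t<T$ close to $T$.
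\end{prop}

\begin{proof}
If $\gamma_t=R\gamma_t$ for some $t<T$, then at later times $R$ would act as an involution without fixed points on the single arc of Proposition \ref{prop-pole}. This is impossible. So $N(t)$ is finite, and on some interval $[t_0,T)$ it equals a constant $N$, with all intersections transverse.

\emph{Step 1: $\gamma_T\ne R\gamma_T$.} Suppose otherwise. After increasing $t_0$, the curves $\gamma_t$ and $R\gamma_t$ are graphs of $u_1,u_2$ in coordinates $(x,y)\in S^1\times(-1,1)$ on an annulus. Given $t_0\le t_1<t_2<T$, choose $\eps$ so small that both are $g_\eps$-flows on $[t_1,t_2]$. Write $\sigma_\eps=\varrho\,dx\wedge dy$ and put $v=\int_{u_2}^{u_1}\varrho\,dy$.

Along a graph, $k\,d\ell$ is the differential of the angle with $\partial_x$ plus a connection form whose differential is $-\sigma_\eps$. It can therefore be written as
\[k\,d\ell=d\big(\Theta(x,u,u_x)\big)+\Big(c(x)+\int_0^u\varrho\,dy\Big)dx,\qquad \partial\Theta/\partial u_x>0 .\]
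The flow equation is $\varrho\,u_t\,dx=k\,d\ell$. Subtracting the equations for $u_1$ and $u_2$ gives
\begin{equation}\label{lin}v_t=(Av_x+Bv)_x+v\end{equation}
with smooth coefficients and $A>0$. Fix an interval $J\subset S^1$ whose closure avoids the $x$-coordinates of the poles. Over $J$, the functions $v,A,B$ are independent of $\eps$ and smooth up to time $T$.

Choose bump functions $\chi_0,\dots,\chi_{N+1}\ge0$ with disjoint supports, arranged in order in $J$. Choose $v^0\in C_c^\infty(J)$ with $\int v^0\chi_l=(-1)^l$. Let $\tilde v$ solve \eqref{lin} with $\tilde v(t_1)=v^0$. The divergence form gives $\|\tilde v(t)\|_{L^1}\le e^{t-t_1}\|v^0\|_{L^1}$. Hence $|\frac d{dt}\int\tilde v\chi_l|\le C$, with $C$ independent of $t_1,t_2,\eps$.

Fix $t_1$ with $C(T-t_1)<\frac12$. Then fix $c_0>0$, independent of $\eps$, such that $v(t_1)+c_0v^0$ has exactly $N$ zeros. As $t_2\to T$ we have $\int v(t_2)\chi_l\to0$. So $v+c_0\tilde v$ has at least $N+1$ sign changes at a late time $t_2$, contradicting Sturm's theorem.

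\emph{Step 2: finiteness.} The set $\gamma_T\cap\So$ consists of one or two analytic open arcs. If $\gamma_T\cap R\gamma_T$ accumulated in $\So$, then $R$ would map one of these arcs onto one of them. It cannot preserve an arc, as it has no fixed point there. So it would exchange two arcs, contrary to Step 1. The intersections in $\So$ are therefore isolated. By the strong maximum principle each is a limit of intersections at earlier times, so there are at most $N$ of them.

\emph{Step 3: intersections near $p$.} Take any $\delta$ with $\gamma_T\cap R\gamma_T\cap B_\delta=\{p\}$. For $t$ near $T$ and $|\alpha|$ small, $\gamma_t$ and $R_{\pi+\alpha}\gamma_t$ do not meet on $\partial B_\delta$. Suppose $\gamma_t$ and $R\gamma_t$ were disjoint in $B_\delta$ at one such time. Then so would be $\gamma_t$ and $R_{\pi+\alpha}\gamma_t$, for some small $\alpha\ne0$, at that time and at all later times before $T$. But their $C^1$ limits cross transversally at $p$, a contradiction. So there is an intersection in $B_\delta$, and its image under $R$ is a second one.
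\end{proof}

\subsection{Reopening the neck}

\begin{lem}\label{lem-short}
Let $\gamma_*$ be admissible and let $\eta>0$. There are $\delta>0$ and a $C^1$ neighbourhood of $\gamma_*$ such that, for all small $\eps$, the $g_\eps$-flow of every smooth curve in the neighbourhood exists on $[0,\delta]$ and stays $\eta$-close to $\gamma_*$ in $C^1$.

As $\eps\to0$, such flows subconverge uniformly to a continuous family of Lipschitz graphs over $\gamma_*$. This family satisfies \eqref{area} and is a smooth solution in $\So$ for $t>0$. It is smooth up to $t=0$ wherever the initial curves converge smoothly in $\So$.
\end{lem}

\begin{proof}
By Section \ref{sec-smooth}, we can choose $\ell_0$ so that $\gamma_*$ and all $g_\eps$-geodesics near it turn by much less than $\eta$ over a length $2\ell_0$. Choose $\ell_1\ll\eta\ell_0$, less than half the distance from $\gamma_*$ to any pole not on it. Discs of radius $\ell_1/2$ centred at distance $\ell_1$ from $\gamma_*$ lie where $g_\eps=g$. Used as barriers, they keep the flow within $\ell_1$ of $\gamma_*$ for a time $\delta$ independent of $\eps$.

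Consider a geodesic segment of length $2\ell_0$, centred within $\ell_1$ of $\gamma_*$ and making an angle at least $\eta/2$ with it. Its ends lie on opposite sides of this neighbourhood, and it meets the initial curve once. By Sturm's theorem and parity, it is never tangent to the flow. This gives the $C^1$ bound, and hence existence on $[0,\delta]$.

Away from the poles, barriers and interior estimates are uniform in $\eps$. The Lipschitz bound extends the modulus of continuity in time across the poles. Finally, \eqref{area} passes to the limit because $\sigma_\eps\to\sigma$ in total variation.
\end{proof}

\begin{prop}\label{prop-restart}
Let $\gamma_*$ be an admissible monotone curve, and suppose every pole on $\gamma_*$ is isolated in $\gamma_*\cap R\gamma_*$. There is a smooth monotone flow $\gamma_t\subset\So$, $t\in(0,\delta]$, which converges to $\gamma_*$ as $t\to0$, in $C^1$ and smoothly in $\So$. It has the following properties.
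\begin{enumerate}
\item $\gamma_t\cap R\gamma_t$ avoids a fixed neighbourhood of each pole on $\gamma_*$.
\item Any smooth flow of closed curves in $\So$ which converges to $\gamma_*$ in Hausdorff distance as $t\to0$ agrees with $\gamma_t$ for small $t$.
\item If smooth curves $\gamma^i$ converge to $\gamma_*$ in $C^1$ and $\eps_i\to0$, their $g_{\eps_i}$-flows converge uniformly to $\gamma_t$ on $[0,\delta]$.
\end{enumerate}
\end{prop}

\begin{proof}
Near a pole $p\in\gamma_*$, write $\gamma_*$ as a graph $y=u(x)$ tangent to the $x$-axis. The height of $\gamma_*$ above $R\gamma_*$ is the even function $h(x)=u(x)+u(-x)$. After choosing the direction of the $y$-axis, we have $h>0$ for $0<|x|\le x_0$.

Raise $u$ slightly near $0$ and smooth it there, and do the same at the other pole if it lies on $\gamma_*$. This gives smooth curves converging to $\gamma_*$ with $h>0$ on $[-x_0,x_0]$. For a uniform time, their $g_\eps$-flows keep $h>0$ at $\pm x_0$, and hence on the whole interval. Let $\gamma_t$ be a limit given by Lemma \ref{lem-short}. It is monotone and has $h\ge0$. By the strong maximum principle $h>0$ for $x\ne0$. At $x=0$ we have $h>0$ unless $p\in\gamma_t$.

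\emph{The curve cannot stay at $p$.} Suppose $p\in\gamma_t$ for all $t\in[t_1,t_2]$, where $0<t_1<t_2$. As $\gamma_t$ has small slope, its two arms are graphs $\phi=\phi_\pm(r,t)$ over $(0,r_0]$, for some $r_0<\frac12$. Label them so that the angle between $\gamma_t$ and $R\gamma_t$ at radius $r$ is $w=\phi_+-\phi_-+\pi>0$. The area between the two curves in $B_r$ is
\[F(r,t)=2\int_0^rw\,dr',\qquad 0<F\le2\pi r .\]
For the approximating flows, the region between the curves in $B_r$ is a quadrilateral on which $g_\eps$ is smooth. Its area changes by the integral of $k$ over the two moving sides. Applying Gauss--Bonnet and passing to the limit gives
\[F_t=2\big(\arctan(b\,\partial_r\phi_+)-\arctan(b\,\partial_r\phi_-)\big)+2(1-r)w+F .\]
Thus $\mathcal LF=F\ge0$, where $\mathcal L=\partial_t-Ab\,\partial_r^2-(1-r)\partial_r$ for some function $A$ with $0<A\le1$.

Choose $0<r_1<\min\{r_0,(t_2-t_1)/2\}$, and put
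\[\Psi=\big(r-r_1+(t-t_1)/2\big)_+^3,\qquad\Lambda=\int_r^{r_0}\frac{dr'}f .\]
Then $\mathcal L\Psi\le0$. Since $f_r=(1-r)f/b$, we have $\mathcal L\Lambda=(1-A)(1-r)/f\ge0$. Since $m\ge2$, \eqref{asym} shows that $\Lambda\to\infty$ as $r\to0$. For small $c>0$ we have $F\ge c\Psi$ at $t=t_1$ and at $r=r_0$. The maximum principle gives $F+c'\Lambda\ge c\Psi$ for every $c'>0$, and so $F\ge c\Psi$. But $\Psi(0,t_2)>0$, contradicting $F\le2\pi r$.

\emph{Smoothness.} The times at which $\gamma_t$ avoids a given pole thus form an open dense set. So there are arbitrarily small times at which it avoids both. From such a time on, it is a smooth flow in $\So$ until it next meets a pole. By Proposition \ref{prop-int}, shortly before meeting a pole it would intersect $R\gamma_t$ near that pole. This contradicts $h>0$. Hence $\gamma_t\subset\So$ for all $t\in(0,\delta]$, and (1) holds. Convergence as $t\to0$ follows from Lemma \ref{lem-short}, since $\eta$ there is arbitrary.

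\emph{Uniqueness and stability.} Take smooth curves $\gamma^\pm$ which are $C^1$-close to $\gamma_*$ and lie strictly on either side of it. Let $\gamma^\pm_t$ be limits of their $g_\eps$-flows along a common subsequence, and let $\mathcal A_t$ be the closed region between them. By \eqref{area}, $\sigma(\mathcal A_t)=e^t\sigma(\mathcal A_0)$. As the boundaries are uniformly Lipschitz graphs, the width of $\mathcal A_t$ tends to zero, uniformly in $t$, as $\gamma^\pm\to\gamma_*$.

A flow as in (2) lies in the interior of $\mathcal A_t$ for small $t$. A first contact with $\gamma^\pm_t$ would occur in $\So$, where both flows are smooth, and this is excluded by the strong maximum principle. So it stays in $\mathcal A_t$, as does $\gamma_t$. This proves (2). The flows in (3) stay between the $g_{\eps_i}$-flows of $\gamma^\pm$. So each of their subsequential limits lies in such an $\mathcal A_t$, and (3) follows.
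\end{proof}

\subsection{Convergence and the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
Run the smooth flow until it reaches a pole, at a time $T$. By Propositions \ref{prop-reg}, \ref{prop-pole} and \ref{prop-int}, the curve $\gamma_T$ satisfies the hypotheses of Proposition \ref{prop-restart}. Restart the flow, and repeat.

Around each pole on $\gamma_T$ take a small disc containing no other point of $\gamma_T\cap R\gamma_T$. Outside these discs the flow is smooth through time $T$, so the number of intersections of $\gamma_t$ and $R\gamma_t$ there does not increase. Inside each disc this number is at least two just before $T$, and zero just after. So $N(t)$ drops by at least two. It is finite before the first singular time and is never less than two. Hence there are finitely many singular times, the flow exists for all time, and (1) holds. Proposition \ref{prop-restart}(2) applies to every $\gamma_t$, which gives (2).

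For (3), note that $\iint k^2K^{-1}d\ell\,dt$ is bounded by the initial length. Given $t_i\to\infty$, Lemma \ref{lem-sheet} applies to $\gamma_{t_i+t}$ on $\So$. The limit $\Gamma$ is not empty, because both sides of the curve have fixed area. If $\Gamma$ contains the equator, then since the curves are connected and embedded, they converge smoothly to the equator with multiplicity one.

Otherwise, by Lemma \ref{lem-geo}, $\Gamma$ consists of finitely many meridians, and Lemma \ref{lem-neck} applies at both poles. At a pole of order two, each neck joins two sheets over the same meridian. All multiplicities would then be even, and the area of one side of the curve would tend to zero. So both poles have order one, and $a$ is exceptional. Each neck joins opposite meridians and is almost straight. The curves therefore converge in $C^1$ to a covering of some $C_\alpha$, which has degree one because they are embedded.

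The set of subsequential limits is connected. So either $\gamma_t$ converges to the equator, or all the limits are circles $C_\alpha$. In the second case we show that $\alpha$ is unique, by a reflection argument as in Matano \cite{Ma}. Let $S_\alpha$ be the reflection in $C_{\alpha+\pi/2}$. Invariance under $S_\alpha$ persists in time, and a curve other than a parallel is invariant under only finitely many of these reflections. So for all but countably many $\alpha$ we have $\gamma_t\ne S_\alpha\gamma_t$ for all $t$.

If the limit were not unique, the limits would fill an interval of angles. Choose such an $\alpha$ in its interior. There are then infinitely many disjoint time intervals during which $\gamma_t$ passes from near $C_{\alpha-\eta}$ to near $C_{\alpha+\eta}$ while staying $C^1$-close to $C_\alpha$. In each of them, the angle at which $\gamma_t$ crosses $C_{\alpha+\pi/2}$ near a given pole passes through $\pi/2$. At that moment $\gamma_t$ is tangent to $S_\alpha\gamma_t$. After the last singular time, Sturm's theorem allows only finitely many such tangencies. This contradiction proves (3).
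\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take the preimages of the curves in Theorem \ref{thm-curves} and use Proposition \ref{prop-red}. Any other invariant flow through singularities also lies in $Z$, because each $\mu_\xi|_{L_t}$ is continuous in $t$, starts at zero, and is a multiple of $e^{\kappa t}$ on each smooth interval. So uniqueness follows from Theorem \ref{thm-curves}(2). For the last sentence of the theorem, an infinite compact group of isometries contains a circle, and no $a$ is exceptional when $n=2$.
\end{proof}

Since the curves vary continuously in $C^1$, the volume measures of $L_t$ are continuous in $t$. The first variation formula on the smooth intervals can therefore be integrated across the singular times. So $(L_t)$ is a Brakke flow, with equality in Brakke's inequality.

\subsection{Tori with many singularities, and with a singularity at infinity}

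\begin{proof}[Proof of Theorem \ref{thm-count}]
Only sharpness remains to be shown. We first record a continuity property.

The flow of Theorem \ref{thm-curves} is the locally uniform limit of the $g_\eps$-flows of $\gamma_0$. Between singular times this follows from smooth dependence on initial data. Across a singular time $T$ it follows from Proposition \ref{prop-restart}(3), applied to the $g_\eps$-flows at times increasing slowly to $T$. Using Proposition \ref{prop-restart}(3) once more, we conclude the following. If smooth monotone curves in $\So$ converge in $C^1$ to a curve $\gamma_*$ as in that proposition, then their flows through singularities converge uniformly on $[0,\delta]$ to the flow of $\gamma_*$.

Let $p$ be a pole of order one, with $s(p)=-1$. For small $c>0$, the curve $s=c\cos\phi$ is monotone and has $N=2$. This settles the case $j=0$. Push a thin finger down from this curve along $\phi=\pi$ until its tip reaches $p$. Keep the rest of the finger in $\{\cos\phi<0\}$, and make the tip the parabola $y=x^2$ in a suitably rotated chart. Raise the rest of the graph by a constant to restore monotonicity. The resulting curve $\gamma^0$ meets $R\gamma^0$ at $p$ and at two transverse points.

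Let $\chi$ be an even cutoff function, equal to $1$ near $0$, with $\chi'\ne0$ wherever $0<\chi<1$. Suppose $\gamma^l$ is given by $y=(-1)^lx^2$ near $p$. By the proof of Proposition \ref{prop-restart}, its flow passes $p$ on the side $(-1)^ly>0$ at small positive times. Choose such a time $t_l$, smaller than the times already chosen. By the continuity property, the flow of every smooth monotone curve in $\So$ that lies in some $C^1$ neighbourhood $\mathcal U_l$ of $\gamma^l$ does the same at time $t_l$.

Define $\gamma^{l+1}$ by changing the graph to $(-1)^lx^2(1-2\chi(x/\lambda))$. Restore monotonicity by a small bump away from $p$ and from the rotated curve. For small $\lambda$, the new curve lies in $\mathcal U_0\cap\dots\cap\mathcal U_l$ and has exactly two more intersections with its rotation, both transverse.

Finally, with $l=j-1$, change the graph of $\gamma^l$ to $(-1)^l(x^2-\lambda'\chi(x/\lambda))$, where $0<\lambda'\ll\lambda^2\ll1$, and restore monotonicity. This gives a smooth curve in $\So$ which lies in $\mathcal U_0\cap\dots\cap\mathcal U_l$ and has $N=2l+4=2j+2$. At the times $0<t_l<\dots<t_0$ the pole lies on alternate sides of its flow. So there are at least $j$ singular times, and by the upper bound there are exactly $j$.
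\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exc}]
The dichotomy is Theorem \ref{thm-curves}(3), and the equator realises the first case. For exceptional $a$ we have $f^2=(1-s^2)^m$, so $s\mapsto-s$ is an isometry, and the total area is $4\pi$. Let $\gamma_0$ bound a disc in $\So$ of area $2\pi$ which is symmetric under $s\mapsto-s$. Then $\gamma_0$ is monotone, and by uniqueness every $\gamma_t$ is symmetric.

A symmetric curve which is $C^1$-close to the equator is equal to it. So the set of times at which $\gamma_t$ is the equator is both open and closed, and hence is empty. For the same reason $\gamma_t$ cannot converge smoothly to the equator. It therefore converges to some $C_\alpha$, whose preimage is minimal and is singular along the two orbits over the poles.

Starting after the last singular time gives a smooth flow for all time. At a point of $\gamma_t$ where $r$ is least, $\partial_r$ is normal to the torus. The mean curvature of the $\bT$-orbit in that direction is unbounded as $r\to0$, because $m\ge2$ and the orbit has volume proportional to $K^{-1/2}$. So the second fundamental form of $L_t$ is unbounded. For every $n\ge3$ we may take $a=(1,1,-1,-1,0,\dots,0)$.
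\end{proof}

\end{document}
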